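\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\newcommand{\tpt}{$(\mathbf{2+2})$}
\newcommand{\tpo}{$(\mathbf{3+1})$}
\newcommand{\fpo}{$(\mathbf{4+1})$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}

\title{The interval count of \tpt-free posets and permutations of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interval count of a \tpt-free poset is the least number of distinct
lengths needed to represent it by intervals. Its depth is the size of a
longest chain of intervals that are nested in every representation. Let
$K_d(n)$ be the largest interval count for depth at most $d$ and size at most
$n$. Bir\'o, K\'ezdy and Lehel~\cite{BKL} recently asked whether depth bounds
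the interval count of $(\mathbf{r+1})$-free interval orders, and whether five
lengths suffice for permutations of depth 3. They also conjectured a
characterization of the \fpo-free orders with interval count 2. We answer both
questions in the negative and disprove the conjecture. In each case there are
examples of size $n$ that need $n^c$ lengths, where $c>0$ is a constant. This
determines the pairs of height and depth for which the interval count is
bounded. In the other direction, we prove that
$K_d(n)=O(n^{1-2/(d^2+3d-2)}\log n)$ for fixed $d\geq 2$. Thus $K_d(n)$ lies
between two powers of $n$ with exponents in $(0,1)$, and we show that the lower
exponent tends to 1 as $d$ grows. Finally, we carry the results over to
interval graphs.
\end{abstract}

\section{Introduction}

A finite poset $P$ is an \emph{interval order} if its elements $e$ can be
assigned closed intervals $[l(e),r(e)]$ so that $e\prec f$ exactly when
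$r(e)<l(f)$. Such an assignment is a \emph{representation} of $P$. We write
$\mathbf{a+b}$ for the disjoint union of chains of sizes $a$ and $b$. By a
theorem of Fishburn~\cite{F70}, the interval orders are the \tpt-free posets,
that is, those with no induced copy of $\mathbf{2+2}$. The \emph{interval
count} $\kappa(P)$ is the least number of distinct lengths in a representation
of $P$. Its study was proposed by Graham; see~\cite{LAP,F85}. Scott and
Suppes~\cite{SS} showed that $\kappa(P)=1$ if and only if $P$ is \tpo-free.

Write $e\sqsupset f$ if there is a chain $f'\prec f\prec f''$ whose three
elements are incomparable to $e$. In this case $e$ is called a \emph{peel} and
$f$ a \emph{pith}, and $l(e)<l(f)\leq r(f)<r(e)$ in every representation. The
\emph{depth} of $P$ is the largest $d$ for which there is a sequence
$e_1\sqsupset\cdots\sqsupset e_d$, and the \emph{height} of $P$ is the size of
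a longest chain. Clearly $\kappa(P)$ is at least the depth. For instance, the
intervals $[-j,j]$ for $0\leq j<k$ and the points $\pm1,\ldots,\pm(k-1)$
represent an order of size $3k-2$ whose depth and interval count are both $k$.
So the interval count can be linear in the size. We let $K_d(n)$ be the largest
interval count of an interval order with at most $n$ elements and depth at most
$d$. Fishburn~\cite{F85} proved that $K_2(n)$ is unbounded.

Bir\'o, K\'ezdy and Lehel~\cite{BKL} looked for conditions under which depth
does control the interval count. They defined a representation of a permutation
$\pi$ of $\{1,\ldots,n\}$ to be a family of intervals $[l_i,r_i]$ with
$$l_{\pi(1)}<\cdots<l_{\pi(n)}<r_1<\cdots<r_n.$$
The interval count $\kappa(\pi)$ is defined as before, and the depth of $\pi$
is the length of a longest decreasing subsequence. They proved that two lengths
suffice for permutations of depth 2, and deduced the same for interval orders
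of height 3 and depth 2. They also found a permutation of depth 3 that needs
more than three lengths, and a \fpo-free order of depth 2 that needs more than
two. In~\cite[Section 6]{BKL} they asked the following.
\begin{enumerate}
\item For fixed $r$, is the interval count of an $(\mathbf{r+1})$-free interval
order bounded in terms of its depth? For example, do five lengths suffice for
\fpo-free orders of depth 2?
\item Do five lengths suffice for every permutation of depth 3?
\end{enumerate}

A \emph{spring} is the poset on $\{1,\ldots,6\}$ generated by
$1\prec4\prec3\prec6$, $2\prec3$ and $1\prec5$, or its dual, with $4,5$ colored
red and $2,3$ colored green. We call a red-green coloring of an interval order
\emph{admissible} if all peels are red, all piths are green, and no induced
subposet is a spring. It was conjectured in~\cite[Conjecture 2.1]{BKL} that a
\fpo-free interval order of depth 2 can be represented with two lengths if and
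only if it has an admissible coloring.

Our main result, Theorem~\ref{main}, shows that both answers are negative and
that the conjecture is false, all by a polynomial margin. Namely, there is a
constant $c>0$ such that $n^c$ lengths can be necessary for a permutation of
size $n$ and depth 3, and also for a \fpo-free order of size $n$ and depth 2.
The order can be chosen to have height 4, or to have an admissible coloring. It
follows that the theorem of~\cite{BKL} on height 3 and depth 2 cannot be
extended in either parameter, even if two lengths are replaced by any constant
number.

We shall also bound $K_d(n)$ from both sides. For fixed $d\geq2$ we prove
\begin{equation}\label{introupper}
K_d(n)=O\!\left(n^{1-2/(d^2+3d-2)}\log n\right),
\end{equation}
so that, for example, $K_2(n)=O(n^{3/4}\log n)$. On the other hand, there is a
constant $C$ such that
\begin{equation}\label{introlower}
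K_d(n)\geq n^{1-C\log\log d/\log d}
\end{equation}
for all large $d$ and all $n\geq n_0(d)$. We know of no earlier polynomial
lower bound or sublinear upper bound for $K_d(n)$.

The proof that the interval counts in question are unbounded is elementary. For
the polynomial lower bounds we use M\"obius transformations together with one
quoted result, the spectral gap for Hecke operators. M\"obius transformations
were used by Bourgain and Yehudayoff~\cite{BY} to construct monotone expanders,
and spectral gaps on bounded subsets of Lie groups were studied by Boutonnet,
Ioana and Salehi Golsefidy~\cite{BIS}. Here we need a mixing property of short
intervals rather than of points, and we apply it at every scale.

The plan is as follows. In Section~\ref{layers} we introduce layered orders and
show how those of depth 2 or 3 can simulate permutations of larger depth.
Section~\ref{results} contains the proofs of Theorem~\ref{main} and
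of~(\ref{introlower}). In Section~\ref{upper} we prove~(\ref{introupper}), and
in Section~\ref{graphs} we turn to interval graphs.

\section{\tpt-free posets and permutations}\label{layers}

Let $X_0,\ldots,X_m$ be non-empty finite subsets of $\R$. For $1\leq i\leq m$,
let $L_i$ be a subset of $X_{i-1}\times X_i$ that projects onto both factors.
Fix increasing bijections $\theta_i:\R\to(i,i+1)$. The \emph{layered order}
with these data is the order represented by the following intervals:
$$
\begin{array}{lll}
\text{layer }0: & [-1,\theta_0(x)], & x\in X_0,\\[2pt]
\text{layer }i\ (1\leq i\leq m): & [\theta_{i-1}(x),\theta_i(y)], & (x,y)\in L_i,\\[2pt]
\text{layer }m+1: & [\theta_m(x),m+2], & x\in X_m.
\end{array}
$$
We identify the elements of layer $i$ with the pairs in $L_i$. The points
$\theta_i(x)$ with $x\in X_i$ are the \emph{sites}. Each site is both a left
and a right endpoint. Given any other representation of the same order, the
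\emph{cluster} of a site is the set of new positions of the endpoints that lie
at that site in the list above.

\begin{lemma}\label{basic}
A layered order has the following properties.
\begin{enumerate}
\item[(a)] It is \fpo-free and has height at most $m+2$.
\item[(b)] If $e\sqsupset f$, then $e=(x,y)$ and $f=(x',y')$ belong to the same
$L_i$, and $x<x'$ and $y'<y$.
\item[(c)] If $s<s'$ are sites, then in every representation the cluster of $s$
lies strictly to the left of the cluster of $s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals of layer $i$ all contain the point $i$, and they meet only
intervals of layers $i-1$, $i$ and $i+1$. This gives (a).

If $e\sqsupset f$, then $l(e)<l(f)$ and $r(f)<r(e)$. These inequalities force
$e$ and $f$ into the same layer, and they rule out layers $0$ and $m+1$. This
gives (b).

For (c), take any representation. Elements with an endpoint at a common site
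are incomparable, so within a cluster each left endpoint is at most each right
endpoint. Hence the maximum of a cluster is a right endpoint and its minimum is
a left endpoint. An element ending at $s$ precedes an element starting at $s'$,
and (c) follows.
\end{proof}

By a \emph{table} we mean a list of pairs $(a_1,a'_1),\ldots,(a_N,a'_N)$ of
reals in which the $a_i$ are distinct and the $a'_i$ are distinct. A table
defines a permutation $\pi$, whose representations have their left endpoints
ordered like the $a_i$ and their right endpoints ordered like the $a'_i$. When
computing $\kappa(\pi)$ we may ignore the requirement that the left endpoints
precede the right endpoints, since it can be restored by adding a constant to
all right endpoints.

\begin{example}\label{permorder}
Take $m=1$ and let $L_1$ be a table of size $N$ with permutation $\pi$. The
layered order $P$ has $3N$ elements and height at most $3$. By
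Lemma~\ref{basic}(b), its depth is at most that of $\pi$. By
Lemma~\ref{basic}(c), each representation of $P$ contains one of $\pi$. Thus
$\kappa(P)\geq\kappa(\pi)$.
\end{example}

Now let $u$ and $v$ be increasing homeomorphisms of $\R$ with $u(x)>x$ and
$v(x)>x$ for all $x$. For a finite set $X\subset\R$ and $m=1,2,3$, let $P_m(X)$
be the layered order with $X_0=\cdots=X_m=X$ and
$$L_i=\{(x,g(x)):\ g\in\mathcal F_i,\ x\in X,\ g(x)\in X\},$$
where the sets $\mathcal F_i$ are as follows:
$$
\begin{array}{llll}
m=1: & \mathcal F_1=\{\id,u,v\};\\
m=2: & \mathcal F_1=\{\id,u\}, & \mathcal F_2=\{\id,v\};\\
m=3: & \mathcal F_1=\{\id,u\}, & \mathcal F_2=\{\id\}, & \mathcal F_3=\{\id,v\}.
\end{array}
$$
We also define a permutation $\sigma(X)$, with one interval for each pair
$(x,y)$ in layer 1 of $P_1(X)$. Its left endpoints are ordered
lexicographically by $(x,y)$, and its right endpoints lexicographically by
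$(y,x)$. Each of these four objects has size at most $7|X|$.

\begin{lemma}\label{shape}
The order $P_1(X)$ and the permutation $\sigma(X)$ have depth at most $3$, and
$\kappa(P_1(X))\leq\kappa(\sigma(X))+1$. The orders $P_2(X)$ and $P_3(X)$ have
depth at most $2$, and $P_3(X)$ has an admissible coloring.
\end{lemma}

\begin{proof}
Two pairs with $x<x'$ and $y'<y$ cannot lie on the graph of the same increasing
function. By the choice of the lexicographic orders, only such pairs are nested
in $\sigma(X)$. Together with Lemma~\ref{basic}(b), this proves all the bounds
on the depth.

Given a representation of $\sigma(X)$, add two intervals of a common large
length for each $x\in X$. One ends at the last left endpoint of a pair
$(x,\cdot)$, and the other starts at the first right endpoint of a pair
$(\cdot,x)$. The result represents $P_1(X)$.

In $P_3(X)$, color red the pairs $(x,y)$ with $y>x$ in layers 1 and 3, and
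color everything else green. If $(x,y)\sqsupset(x',y')$, then $x<x'\leq y'<y$,
so the peel is red. The red pairs in a layer lie on the graph of one increasing
function, so the pith is green. Suppose there is a spring. In it we have
$5\sqsupset3$, so $5$ and $3$ lie together in layer 1 or in layer 3. The
element $4$ is comparable to $3$ and incomparable to $5$, so it lies in an
adjacent layer. But layers 0, 2 and 4 are entirely green, whereas $4$ is red.
\end{proof}

We say that a table has \emph{reach} $L$ if for each $i$ we have
$a'_i=w_i(a_i)$, where $w_i$ is a composition of at least one and at most $L$
of the maps $u^{\pm1},v^{\pm1}$. The next lemma transfers lower bounds from
such a table, whatever its depth, to the orders $P_m(X)$.

\begin{lemma}\label{transfer}
Let $\pi$ be the permutation of a table of size $N$ and reach $L$. Put
$\ell=6L$ and let $k\geq1$. There is a set $X$ with
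$|X|\leq 2\ell(L+1)k^{\ell}N$ such that, if $\kappa(P_m(X))\leq k$ for some
$m\in\{1,2,3\}$, then
$$\kappa(\pi)\leq\min\{(2k+1)^{\ell},\,(2\ell+1)^k\}.$$
\end{lemma}

\begin{proof}
Choose disjoint open intervals $I_i\ni a_i$ so short that the intervals
$w_i(I_i)$ are also disjoint. Pick $2\ell k^{\ell}$ \emph{starting points} in
each $I_i$. Let $X$ consist of the starting points and all their successive
images as the letters of the corresponding word $w_i$ are applied.

A pair $(x,g(x))\in L_j$ lets us step from the site $\theta_{j-1}(x)$ to the
site $\theta_j(g(x))$, or back. Each $\mathcal F_j$ contains the identity, so
each of $u^{\pm1},v^{\pm1}$ can be carried out by at most six steps that start
and finish in $\theta_0(X)$. Fix $i$. For every starting point $x\in I_i$ we
get a walk from $\theta_0(x)$ to $\theta_0(w_i(x))$ with $T\leq\ell$ steps. The
sequence of layers, maps and directions does not depend on $x$. Since the maps
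are increasing, the site reached after $t$ steps is a strictly increasing
function of $x$.

Take a representation of $P_m(X)$ whose set $S$ of lengths has size at most
$k$. By the pigeonhole principle, there are starting points
$x_1<\cdots<x_{2\ell}$ in $I_i$ whose walks see the same sequence of lengths.
Step $t$ of the walk from $x_j$ runs along an interval from one endpoint,
say $p^t_j$, to the other endpoint $p^t_j+\lambda_t$. Here $\lambda_t\in\pm S$
does not depend on $j$. Put
$$z^t_j=p^t_j-(\lambda_1+\cdots+\lambda_{t-1}).$$
For $t<T$, the points $p^t_j+\lambda_t$ and $p^{t+1}_j$ lie in the same
cluster. Hence Lemma~\ref{basic}(c) gives
$$z^t_j<z^{t+1}_{j+1}\qquad\text{and}\qquad z^{t+1}_j<z^t_{j+1}.$$
Using each inequality $T-1$ times, we find that
$z^1_1\leq z^T_T\leq z^1_{2T-1}$.

Set $\alpha_i=z^T_T$ and $\alpha'_i=\alpha_i+\lambda_1+\cdots+\lambda_T$. Then
$\alpha_i$ lies between two points belonging to clusters of sites in
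$\theta_0(I_i)$. Also $\alpha'_i=p^T_T+\lambda_T$ belongs to the cluster of a
site in $\theta_0(w_i(I_i))$. By Lemma~\ref{basic}(c), the $\alpha_i$ are
ordered like the $a_i$ and the $\alpha'_i$ like the $a'_i$. So $\kappa(\pi)$ is
at most the number of distinct differences $\alpha'_i-\alpha_i$. Each
difference is a sum of $\ell$ elements of $\pm S\cup\{0\}$. It is also a
combination of the elements of $S$ with integer coefficients in $[-\ell,\ell]$.
These two descriptions give the two bounds.
\end{proof}

\section{Main results}\label{results}

We begin with the qualitative statement. Take $u(x)=x+1$ and
$v(x)=\max(x+1,2x+1)$. For $x\geq0$ we have $v(x)=2x+1$ and $uv(x)=2x+2$.
Composing $t$ such maps, we obtain each of the maps
$$w_j(x)=2^tx+2^t-1+j\qquad(x\geq0,\ 0\leq j<2^t).$$
Let $a_j=(2^t-1-j)4^{-t}$. The $a_j$ decrease, while the $w_j(a_j)$ increase
because $0\leq2^ta_j<1$. So the table $(a_j,w_j(a_j))$ has reach $2t$, and its
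permutation consists of $2^t$ nested intervals. For any $k$ we have
$2^t>(24t+1)^k$ once $t$ is large. Lemmas~\ref{shape} and~\ref{transfer} now
yield the following.

\begin{theorem}\label{unbounded}
For every $k$ there is a finite set $X$ such that $\kappa(P_m(X))>k$ for
$m=1,2,3$, and $\kappa(\sigma(X))\geq k$.
\end{theorem}

In view of Lemmas~\ref{basic} and~\ref{shape}, this already settles the two
questions and the conjecture. However, these examples have size exponential in
$k$. To get polynomial size we need tables whose reach is bounded and whose
interval count is a power of their size. In the rest of this section, $C$ and
the constants in $O(\cdot)$ are absolute unless we say otherwise, and $C$ may
change from line to line. We write $|A|$ for the area of a Borel set
$A\subseteq\R^2$.

Let $G=\SL_2(\R)$, acting by M\"obius transformations, and let
$\Gamma=\SL_2(\Z)$. For a prime $p$, let $M_p\subset G$ be the set of matrices
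$p^{-1/2}\gamma$, where $\gamma$ is an integer matrix of determinant $p$. It is
a union of $p+1$ cosets of $\Gamma$. The Hecke operator on
$L^2(\Gamma\backslash G)$ is
$$(T_pF)(g)=\sum_{\gamma\in\Gamma\backslash M_p}F(\gamma g).$$
We use the known bound
\begin{equation}\label{hecke}
\|T_pF\|_2\leq Cp^{4/5}\|F\|_2\qquad
\text{for all $F\in L^2(\Gamma\backslash G)$ of mean zero};
\end{equation}
see Clozel, Oh and Ullmo~\cite{COU} or Goldstein and Mayer~\cite{GM}. The
estimate of Kim and Sarnak~\cite{KS} even allows $2p^{1/2+7/64}$ in place of
$Cp^{4/5}$.

Fix a compact neighborhood $U$ of the identity in $G$ so small that every
$\psi\in U$ satisfies
\begin{equation}\label{bounds}
-1\leq\psi(x)\leq2,\qquad \tfrac12\leq\psi'(x)\leq2,\qquad|\psi''(x)|\leq1
\qquad(0\leq x\leq1).
\end{equation}
Let $\Psi=U\cap M_p$, and write $\mathbb E_\psi$ for the average over this
finite set. Put $\hat\psi(x,r)=(\psi(x),\psi'(x)r)$. This describes, to first
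order, how $\psi$ acts on a short interval with left end $x$ and length
proportional to $r$. We shall use the rectangles
$$D_0=[0,1]\times[1,2],\qquad D_1=[-1,2]\times[\tfrac12,4],\qquad
D_2=[-2,3]\times[\tfrac14,5].$$
Note that $\hat\psi(D_0)\subseteq D_1$ for $\psi\in U$.

\begin{lemma}\label{mixing}
For all large primes $p$, the set $\Psi$ has between $p/C$ and $Cp$ elements,
and for all Borel sets $A\subseteq D_0$ and $B\subseteq D_1$,
$$\mathbb E_\psi\,|\{z\in A:\hat\psi(z)\in B\}|\leq C\left(|A||B|+p^{-1/5}\right).$$
\end{lemma}

\begin{proof}
Let $\mu$ be a Haar measure on $G$, and let $V<\infty$ be the volume of
$\Gamma\backslash G$. For a subset $Y$ of a fixed compact subset of $G$, the
function $F_Y(g)=\sum_{\gamma\in\Gamma}1_Y(\gamma g)$ is bounded by a constant
and has mean $\mu(Y)/V$. If $Y$ and $Z$ are two such Borel sets, then unfolding
and~(\ref{hecke}) give
\begin{equation}\label{unfold}
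\sum_{\gamma\in M_p}\mu(Y\cap\gamma^{-1}Z)=\langle F_Y,T_pF_Z\rangle
=\frac{p+1}{V}\,\mu(Y)\mu(Z)+O(p^{4/5}).
\end{equation}
Fix a compact neighborhood $Y$ of the identity with $YY^{-1}\subseteq U$. If
$Z=Y$, then only elements of $\Psi$ contribute to the sum, so $\Psi$ has at
least $p/C$ elements for large $p$. If $Z=UY$, then every element of $\Psi$
contributes $\mu(Y)$, so $\Psi$ has at most $Cp$ elements.

Up to sign, an element of $G$ with no pole at $0$ is determined by the triple
$(x,r,s)$, with $r>0$, for which it acts as $t\mapsto x+rt/(1+st)$. By the
chain rule, left multiplication by $\psi$ sends this triple to
$$\left(\psi(x),\ \psi'(x)r,\ s-\frac{r\psi''(x)}{2\psi'(x)}\right).$$
The Jacobian is $\psi'(x)^2$, so $\mu$ is a constant multiple of
$r^{-2}\,dx\,dr\,ds$. Now take $Y=A\times[-1,1]$ and $Z=B\times[-3,3]$ in these
coordinates. By~(\ref{bounds}), if $(x,r,s)\in Y$ and $\hat\psi(x,r)\in B$,
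then $(x,r,s)\in\psi^{-1}Z$. The density $r^{-2}$ is bounded above and below on
$D_1$. The lemma follows from~(\ref{unfold}) on dropping the terms with
$\gamma\notin\Psi$ and dividing by the size of $\Psi$.
\end{proof}

Next we show that, however the line is reparametrized, the maps in $\Psi$
rarely come close to preserving the length of a short interval. Let
$\varphi_0,\varphi_1$ be increasing homeomorphisms of $\R$, and let
$0<\delta\leq1$ and $0<\eta\leq1/8$. For $i=0,1$ and $(x,r)\in D_1$, put
$$F_i^{\pm}(x,r)=\varphi_i(x+r\delta\pm\eta\delta)-\varphi_i(x\mp\eta\delta).$$
We call $z\in D_0$ \emph{balanced} for $\psi$ if the intervals
$[F_0^-(z),F_0^+(z)]$ and $[F_1^-(\hat\psi z),F_1^+(\hat\psi z)]$ intersect.

\begin{lemma}\label{balanced}
If $p$ is large and $p^{-1/5}\leq\eta^2$, then
$$\mathbb E_\psi\,|\{z\in D_0:\ z\text{ is balanced for }\psi\}|\leq C\eta.$$
\end{lemma}

\begin{proof}
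Let $F_i(x,r)=\varphi_i(x+r\delta)-\varphi_i(x)$ on $D_2$, and let
$Q=\lceil1/\eta\rceil$. The functions $F_i$ are strictly increasing in $r$, so
their level sets have area zero. Cutting $\R$ at the quantiles of the sum of
their distributions, we get a non-decreasing function $q:\R\to\{1,\ldots,Q\}$
such that each set $\{z\in D_2:q(F_i(z))=j\}$ has area at most $2|D_2|/Q$.

Let $q_i^\pm=q\circ F_i^\pm$. We have $F_i^\pm(x,r)=F_i(x\mp\eta\delta,r\pm2\eta)$.
Hence the integrals of $q_i^+$ and $q_i^-$ over $D_1$ are the integrals of
$q\circ F_i$ over two translates of $D_1$. These translates lie in $D_2$, and
their symmetric difference has area $O(\eta)$. Therefore
$$\int_{D_1}(q_i^+-q_i^-)=O(Q\eta)=O(1).$$
So the sets
$$A_{ij}=\{z\in D_1:q_i^-(z)=j\},\qquad
B_{ij}=\{z\in D_1:q_i^-(z)\leq j\leq q_i^+(z)\}$$
satisfy $|A_{ij}|=O(\eta)$ and $\sum_j|B_{ij}|=O(1)$.

Suppose that $z$ is balanced, and let $j=\max(q_0^-(z),q_1^-(\hat\psi z))$.
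Then either $z\in A_{0j}$ and $\hat\psi z\in B_{1j}$, or $z\in B_{0j}$ and
$\hat\psi z\in A_{1j}$. Applying Lemma~\ref{mixing} to these $2Q$ events, we
obtain the bound $O(\eta+Qp^{-1/5})=O(\eta)$.
\end{proof}

We now combine the estimates from all scales. The method resembles the local
entropy averages of Hochman and Shmerkin~\cite{HS}.

\begin{lemma}\label{table}
Let $b$ be a large integer and let $p$ be a prime with
$b^{10}\leq p\leq2b^{10}$. For every $J\geq1$ there is a table consisting of
$b^J$ pairs $(x,\psi(x))$ with $x\in[0,1)$ for each $\psi\in\Psi$, whose
permutation $\pi_J$ satisfies
$$\kappa(\pi_J)\geq\left(\frac{b}{C\log b}\right)^{J-1}.$$
\end{lemma}

\begin{proof}
The intervals $[ib^{-j},(i+1)b^{-j})\subseteq[0,1)$ will be called the
\emph{cells} of level $j$. For each $\psi$, choose a set $X_\psi$ with one
point in each cell of level $J$. For a generic choice, the pairs $(x,\psi(x))$
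with $\psi\in\Psi$ and $x\in X_\psi$ form a table.

Take a representation of its permutation with $k$ lengths. By interpolation,
there are increasing homeomorphisms $\varphi_0,\varphi_1$ of $\R$ such that
$(x,\psi(x))$ is represented by $[\varphi_0(x),\varphi_1(\psi(x))]$. Color each
$x\in X_\psi$ by the length of this interval. If $x,x'\in X_\psi$ have the same
color, then
\begin{equation}\label{equal}
\varphi_0(x')-\varphi_0(x)=\varphi_1(\psi(x'))-\varphi_1(\psi(x)).
\end{equation}

Let $1\leq j<J$. Say that two cells of level $j+1$ are \emph{linked} for $\psi$
if they lie in the same cell of level $j$ and contain points of $X_\psi$ of the
same color. Each cell is linked to itself. Let $\nu_{\psi,j}(y)$ be the number
of cells linked to the cell of level $j+1$ containing $y$. We claim that
\begin{equation}\label{branching}
\mathbb E_\psi\int_0^1\nu_{\psi,j}(y)\,dy\leq C\log b.
\end{equation}

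Put $h=b^{-j-1}$. The set of pairs $(y,y')$ lying in linked cells has area
$h\int_0^1\nu_{\psi,j}$. The pairs with $|y-y'|<32h$ contribute at most $64h$.
For the other pairs we may assume by symmetry that $y'=y+r\delta$, where
$1\leq r\leq2$ and $\delta=2^ih$ with $32\leq2^i\leq b$. Fix $i$ and put
$\eta=3h/\delta$. Then $3/b\leq\eta\leq1/8$, so Lemma~\ref{balanced} applies.
Let $x,x'$ be points of the same color in the cells of $y,y'$. We have
$|x-y|\leq h$ and $|x'-(y+r\delta)|\leq h$. Moreover, by~(\ref{bounds}) and
since $(y'-y)^2\leq b^{-2j}\leq h$,
$$|\psi(x)-\psi(y)|\leq2h,\qquad
|\psi(x')-(\psi(y)+\psi'(y)r\delta)|\leq3h.$$
As $3h=\eta\delta$, the left side of~(\ref{equal}) lies between $F_0^-(y,r)$
and $F_0^+(y,r)$, and the right side lies between $F_1^-(\hat\psi(y,r))$ and
$F_1^+(\hat\psi(y,r))$. Thus $(y,r)$ is balanced. By Lemma~\ref{balanced}, the
pairs $(y,y')$ belonging to this value of $i$ have average area at most
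$C\eta\delta=3Ch$. There are at most $\log_2b$ values of $i$, which
proves~(\ref{branching}).

Now let $Y$ be a color class of $X_\psi$. Start at a cell of level 1 that meets
$Y$, and repeatedly pass to a uniformly random cell of the next level that lies
in the current cell and meets $Y$. The candidates at each step are pairwise
linked. So a point $x\in Y$ in the starting cell is reached with probability at
least $\prod_{j=1}^{J-1}\nu_{\psi,j}(x)^{-1}$. Summing over the $b$ starting
cells and the $k$ colors gives
$$\sum_{x\in X_\psi}\ \prod_{j=1}^{J-1}\nu_{\psi,j}(x)^{-1}\leq kb.$$
The average of $\nu_{\psi,j}$ over $X_\psi$ equals its integral over $[0,1)$,
and the function $(t_j)\mapsto\prod_jt_j^{-1}$ is convex for positive $t_j$.
Averaging over $x$ and $\psi$, we get from Jensen's inequality
and~(\ref{branching}) that $kb^{1-J}\geq(C\log b)^{-(J-1)}$.
\end{proof}

The table in Lemma~\ref{table} is covered by the graphs of at most $Cb^{10}$
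increasing functions, so $\pi_J$ has depth at most $Cb^{10}$. Given a large
$d$, take $b=\lfloor(d/C)^{1/10}\rfloor$. Given $n$, take the largest $J$ with
$3db^J\leq n$. Then $\log\kappa(\pi_J)/\log n$ is at least
$1-\log(C\log b)/\log b-o(1)$ as $n\to\infty$. With Example~\ref{permorder},
this proves~(\ref{introlower}) in the following form.

\begin{theorem}\label{large}
There is a constant $C$ such that, for all large $d$ and all $n\geq n_0(d)$,
some permutation and some interval order of height $3$ have size at most $n$,
depth at most $d$, and interval count at least $n^{1-C\log\log d/\log d}$.
\end{theorem}

It remains to reduce the depth. Fix $b$ and $p$ in Lemma~\ref{table} so that
$\kappa(\pi_J)\geq2^{J-1}$ for all $J$, and write
$\Psi=\{\psi_1,\ldots,\psi_t\}$. Let $u(x)=x+4$, and define
$$v(x+4i)=\psi_i(x)+4i+4\qquad(0\leq x\leq1,\ 1\leq i\leq t).$$
By~(\ref{bounds}), $v$ maps $[4i,4i+1]$ increasingly into $[4i+3,4i+6]$. Extend
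$v$ linearly between these intervals, and with slope 1 on the two remaining
rays. Then $v$ is an increasing homeomorphism with $v(x)\geq x+2$. On $[0,1]$
we have $\psi_i=u^{-i-1}vu^i$. Hence the table of $\pi_J$ has reach $L=2t+2$,
which does not depend on $J$.

Given $k\geq2$, take the least $J$ with $2^{J-1}>(2k+1)^{6L}$. The table then
has size $tb^J\leq k^{C}$. Lemma~\ref{transfer} gives a set $X$ with
$7|X|\leq k^{C}$ and $\kappa(P_m(X))>k$ for $m=1,2,3$. Choosing
$k=\lfloor n^{1/C}\rfloor$ and using Lemmas~\ref{basic} and~\ref{shape}, we
arrive at our main theorem.

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for all large $n$, each of the following
exists with size at most $n$ and interval count at least $n^c$:
\begin{enumerate}
\item[(a)] a permutation of depth at most $3$;
\item[(b)] an interval order of height at most $3$ and depth at most $3$;
\item[(c)] a \fpo-free interval order of height at most $4$ and depth $2$;
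\item[(d)] a \fpo-free interval order of height at most $5$ and depth $2$ that
has an admissible coloring.
\end{enumerate}
\end{theorem}

This gives a dichotomy for the interval orders of height at most $H$ and depth
at most $d$. If $H\leq2$ or $d=1$, they are \tpo-free and one length
suffices~\cite{SS}. If $(H,d)=(3,2)$, two lengths suffice~\cite{BKL}. In every
other case, (b) or (c) shows that $n^c$ lengths can be needed. Likewise, the
$(\mathbf{r+1})$-free interval orders of depth at most $d$ have bounded
interval count if and only if $r\leq3$ or $d=1$.

\section{Bounding the interval count by size and depth}\label{upper}

In this section we prove~(\ref{introupper}). Call a family of intervals with
distinct endpoints \emph{proper} if no member contains another. The first lemma
is essentially known (see~\cite{F85,KOS}), and we include the short proof.

\begin{lemma}\label{normal}
An interval order of size $n$ and depth at most $d$ has a representation with
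endpoints $0,1,\ldots,2n-1$ that is a union of $d$ proper families.
\end{lemma}

\begin{proof}
Take a representation with distinct endpoints. Split the sequence of endpoints
into maximal runs of left endpoints and of right endpoints. Permuting a run
does not change the poset. Sort each run by the position of the run containing
the opposite endpoint, breaking ties by a fixed linear order of the elements.
Two intervals with endpoints in a common run are then not nested. So if $e$
contains $f$, there is a right endpoint between $l(e)$ and $l(f)$, and a left
endpoint between $r(f)$ and $r(e)$. This means that $e\sqsupset f$. Hence the
containment order has no chain of size $d+1$, and it is a union of $d$
antichains.
\end{proof}

We shall treat the families one at a time. The next lemma gives one family few
lengths by inserting space at a small number of places.

\begin{lemma}\label{straighten}
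Let $R,\Delta,W$ be positive integers with $\Delta\leq W$. Let $\mathcal B$ be
a proper family of at most $n$ intervals with endpoints in $\{0,\ldots,W-1\}$.
There is a strictly increasing map
$y:\{0,\ldots,W-1\}\to\{0,\ldots,4RW-1\}$ such that
\begin{enumerate}
\item[(a)] the function $y(x)-x$ changes value at most $4RW/\Delta$ times;
\item[(b)] after discarding at most $n/R$ intervals $[l,r]\in\mathcal B$, the
numbers $y(r)-y(l)$ take at most $2\Delta(\log_2W+3)$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal B$ is proper, linear interpolation gives an increasing
homeomorphism $F$ of $\R$ with $F(x)\geq x+1$ for all $x$, and $F(l)=r$ for all
$[l,r]\in\mathcal B$. The intervals $E_j=[F^j(0),F^{j+1}(0))$, $j\in\Z$,
partition $\R$. Choose $j_0$ such that at most $n/R$ members of $\mathcal B$
start in the sets $E_j$ with $j\equiv j_0\pmod R$, and discard these members.
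The \emph{segments} are the sets $E_{j+1}\cup\cdots\cup E_{j+R}$ with
$j\equiv j_0\pmod R$. A \emph{thread} is the intersection of an orbit of $F$
with a segment, and it has $R$ points. If $[l,r]$ was not discarded, then
$(l,r]$ lies in one segment and contains exactly one point of each thread of
that segment.

Mark the threads through the multiples of $\Delta$ in $[0,W)$. In each segment
that now has a marked thread, mark further threads to round their number up to
a power of 2. At most $2\lceil W/\Delta\rceil$ threads are marked, so at most
$4RW/\Delta$ points are marked. For an integer $x\in[0,W)$, let $a(x)$ be the
number of marked points that are at most $x$, and let $z(x)$ be the largest of
them. Then $0\leq x-\lceil z(x)\rceil\leq\Delta-1$. Define
$$y(x)=\Delta\,(a(x)-1)+x-\lceil z(x)\rceil.$$
This map is strictly increasing and takes values in $[0,4RW)$. The difference
$y(x)-x$ can change only when $a(x)$ does, which gives (a).

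If $[l,r]$ was not discarded, then $a(r)-a(l)$ is the number of marked threads
in its segment. This is either 0 or a power of 2 not exceeding $2W$, so it
takes at most $\log_2W+3$ values. Finally, $y(r)-y(l)$ differs from
$\Delta(a(r)-a(l))$ by less than $\Delta$, which gives (b).
\end{proof}

Now fix $d\geq2$, and allow implied constants to depend on $d$. Start with the
representation of Lemma~\ref{normal} and its proper families
$\mathcal B_1,\ldots,\mathcal B_d$. Put
$$E=\frac{d^2+3d-2}{2},\qquad R=\lfloor n^{1/E}\rfloor,\qquad W_i=2n(4R)^i,$$
and define $\Delta_1=1$ and $\Delta_{j}=R^{j+1}\Delta_{j-1}$ for
$2\leq j\leq d$. Then $\Delta_d=R^{E-1}\leq n/R$. For $i=1,\ldots,d$ in turn,
apply Lemma~\ref{straighten} to $\mathcal B_i$ with $W=W_{i-1}$ and
$\Delta=\Delta_i$, and move \emph{all} endpoints by the resulting map $y$. The
poset is unchanged, because $y$ is strictly increasing.

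Consider $\mathcal B_i$ after step $i$. The total displacement caused by the
later steps changes at most $Z_i=\sum_{j>i}W_j/\Delta_j$ times as we run
through the endpoints from left to right. Since $\mathcal B_i$ is proper, it
splits into at most $1+2Z_i$ groups of consecutive intervals such that all
lengths in a group change by the same amount. So the final number of lengths in
$\mathcal B_i$ is at most
\begin{equation}\label{final}
\frac nR+2\Delta_i(\log_2W_d+3)(1+2Z_i).
\end{equation}
We have $\Delta_i\leq n/R$, and for $j>i$,
$$\frac{\Delta_iW_j}{\Delta_j}\leq\frac{2n(4R)^j}{R^{j+1}}=O(n/R).$$
Therefore~(\ref{final}) is $O((n/R)\log n)$. Summing over $i$ gives the
following.

\begin{theorem}\label{upperthm}
For every fixed $d\geq2$,
$$K_d(n)=O\!\left(n^{1-2/(d^2+3d-2)}\log n\right).$$
\end{theorem}

By Example~\ref{permorder}, the same bound holds for permutations of size $n$
and depth at most $d$.

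\section{Interval graphs and nesting}\label{graphs}

The interval count of an interval graph is the least number of lengths in a
family of intervals with that intersection graph. The graph is
\emph{$d$-nested} if some such family has no chain of $d+1$ strictly nested
intervals. Klav\'ik, Otachi and \v{S}ejnoha~\cite{KOS} studied these two
parameters together. A $d$-nested graph is the incomparability graph of an
interval order of depth at most $d$, so Theorem~\ref{upperthm} applies to it.
For the lower bounds we must allow for the fact that a graph can come from
several different orders.

\begin{theorem}
A layered order and its incomparability graph have the same interval count.
Consequently, for all large $n$ there is a $2$-nested interval graph with at
most $n$ vertices, no induced $K_{1,4}$, independence number at most $4$, and
interval count at least $n^c$.
\end{theorem}

\begin{proof}
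Let $P$ be the order. For a site $s$, let $Q(s)$ be the clique of elements whose
defining intervals contain $s$. Take any interval model of the graph, and
choose a point $p(s)$ common to the new intervals of $Q(s)$. If $s<s'$, then an
element ending at $s$ is not adjacent to an element starting at $s'$. So the
points $p(s)$ are distinct.

Let $s<s'$ be consecutive sites. Choose $e$ starting at $s$ and $f$ ending at
$s'$. Both belong to $Q(s)\cap Q(s')$. For any other site $s''$, some element
of $Q(s'')$ is non-adjacent to $e$ or to $f$. Hence $p(s'')$ is not between
$p(s)$ and $p(s')$. It follows that $p$ is monotone, and after a reflection we
may assume that it is increasing.

If $e\prec f$ in $P$, then $e\in Q(s)$ and $f\in Q(s')$ for some sites $s<s'$.
Their new intervals are disjoint, so that of $e$ lies to the left of that of
$f$. Thus the model represents $P$, which proves the first statement. The
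second follows by applying it to the order $P_2(X)$ of Theorem~\ref{main}(c).
\end{proof}

Our constant $c$ is very small, and the true exponent of $K_d(n)$ remains open
for every $d\geq2$. We also do not know whether the conjecture of~\cite{BKL},
which is true in height 3 and false in height 5, holds in height 4.

\end{document}
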